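\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
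\numberwithin{equation}{section}

\title{Sharp convergence rates for Poisson learning\\ down to the connectivity scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate at which Poisson learning on a random geometric graph approaches its continuum limit, a Neumann problem with measure data on a domain in $\R^d$, $d\ge2$. For $n$ vertices and bandwidth $\eps$, the $\ell^1$ error has the exact order $\eps+1/(n\eps^d)$ with high probability, as soon as $n\eps^d\ge C\log n$. The upper bound is uniform in the positions of the labels, and the lower bound holds for every nontrivial configuration of interior labels. Previously the rate $\eps^{1/(d+2)}$ was known, up to logarithms, for $\eps$ larger than roughly $n^{-1/(3d)}$. The proof has three ingredients: (1) a consistency estimate in negative Sobolev norms that holds up to the boundary, (2) a Calder\'on--Zygmund estimate for the graph Laplacian, and (3) a duality argument that squares the sampling error.
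\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}

In graph-based semi-supervised learning, labels given at a few vertices of a similarity graph are spread by solving an equation on the graph. The classical choice, harmonic extension \cite{ZGL}, produces almost constant functions when labels are scarce \cite{NSZ}. \emph{Poisson learning} \cite{CCTS} avoids this by placing the labels in the source term of a graph Poisson equation. If $n$ vertices are sampled from a density $\rho$ on $\Omega\subset\R^d$ and joined within distance $\eps$, the continuum counterpart is
\begin{equation}\label{eq:pde}
-\Div(\rho^2\nabla u)=\sum_{x\in\Gamma}a_x\delta_x\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,\qquad \int_\Omega\rho^2u\dd z=0,
\end{equation}
where $\Gamma$ is the finite set of labeled points and $\sum_xa_x=0$.

Convergence to \eqref{eq:pde} was first proved by Bungert, Calder, Mihailescu, Houssou and Yuan \cite{BCMHY}. Up to logarithms they obtain the $\ell^1$ rate $\eps^{1/(d+2)}$, and $\eps^{(2-\delta)/(d+4)}$ for any $\delta>0$ if $\rho$ is constant. They need $\eps\gg(\log n/n)^{q}$ with $q\approx\frac1{3d}$, whereas the graph is already connected at $q=\frac1d$, and they pose the relaxation of this condition as an open problem. For general $\rho$ and $d\ge3$, their best rate in terms of $n$ is $n^{-1/(3d^2+6d+2)}$, again up to logarithms. We know of no later improvement.

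More is known for regular data. Armstrong and Venkatraman \cite{AV1,AV2} prove quantitative homogenization, large-scale regularity and optimal spectral rates for Poisson point clouds of fixed supercritical intensity. In that regime the mean degree is bounded and the limit has an implicit effective coefficient. On closed manifolds, Garc\'ia Trillos, Li and Venkatraman \cite{GLV} use weak-norm estimates for the graph Poisson equation to obtain nearly minimax $H^1$ rates for eigenpairs when $n\eps^{d+4}\gtrsim\log n$. Bias and fluctuations of the spectrum are studied in \cite{LGLS,BP}. For deterministic nonlocal problems, Han, Scott and Tian \cite{HST} develop an Aubin--Nitsche argument that uses regularity of the local dual problem only.

Here we find the exact order of the error for \eqref{eq:pde}, at all small bandwidths above a constant multiple of the connectivity scale. The \textbf{proof strategy} is as follows.
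\begin{enumerate}
\item In Section~\ref{sec:cont} we show that the nonlocal Dirichlet form is consistent to order $\eps$ in $W^{-1,s}$, up to the boundary. The boundary layer is handled with a skew-symmetric potential, a device familiar from homogenization.
\item In Section~\ref{sec:graph} we pass to the graph. The additional error is a local discrepancy of the sample, of size $(n\eps^d)^{-1/2}$.
\item In Section~\ref{sec:CZ} we prove a $W^{1,s}$ estimate for the graph Laplacian, $1<s\le2$, by borrowing regularity from the limit equation in the spirit of Avellaneda and Lin \cite{AL}.
\item In Section~\ref{sec:comb} we smooth the source with one step of the graph heat equation, an operation taken from \cite{BCMHY}. We then argue by duality, as in the finite element analysis of Dirac data \cite{Scott}. The lower bound comes from testing with a truncation of $u$, in the tradition of \cite{BG}.
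\end{enumerate}

\subsection{Setting and main results}

Let $\X_n=\{x_1,\dots,x_n\}$ be an i.i.d.\ sample from $\mu=\rho\dd z$. The edge weights are $\eta_\eps(x-y)$, where $\eta_\eps(\xi)=\eps^{-d}\eta(|\xi|/\eps)$. The following assumptions are in force throughout.

\begin{assumption}
The kernel $\eta:[0,\infty)\to[0,\infty)$ is non-increasing, supported in $[0,1]$, and continuous and positive at $0$. Moreover $\int_{\R^d}\eta(|\xi|)\dd\xi=1$. We put $\sigma=\int_{\R^d}\xi_1^2\eta(|\xi|)\dd\xi$.
\end{assumption}

\begin{assumption}
The set $\Omega\subset\R^d$, $d\ge2$, is open, bounded and connected, with $C^{1,1}$ boundary. The probability density $\rho$ is Lipschitz and bounded away from zero.
\end{assumption}

We extend $\rho$ to a Lipschitz function on $\R^d$ with the same bounds, and set
\[
N=n\eps^d,\qquad \cR=\eps+\frac1{n\eps^d}.
\]
Our main result, stated precisely in Theorem~\ref{thm:main}, is that for $N\ge C\log n$ the Poisson learning solution $u_{n,\eps}$ satisfies
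\begin{equation}\label{eq:informal}
c\Big(\eps+\frac1{n\eps^d}\Big)\le\frac1n\sum_{i=1}^n|u_{n,\eps}(x_i)-u(x_i)|\le C\Big(\eps+\frac1{n\eps^d}\Big)
\end{equation}
with high probability. The best bandwidth is therefore $\eps\asymp n^{-1/(d+1)}$, with error of order $n^{-1/(d+1)}$.

The term $\eps$ reflects the edges that are missing near $\partial\Omega$, and the term $1/N$ is a bias due to the finite degree. Both act by lowering the Dirichlet energy, so they cannot cancel. The sampling noise $N^{-1/2}$ does not appear in \eqref{eq:informal}.

Compared with \cite{BCMHY}, we need $\rho$ to be Lipschitz instead of $C^{1,1}$, and the upper bound allows labels anywhere in $\overline\Omega$. It extends to general measures and to $\ell^q$ for all $q<\frac d{d-1}$ (Theorem~\ref{thm:general}). The case $d=1$ is discussed in Remark~\ref{rem:d1}.

\subsection{Calculus on random geometric graphs}

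Let $\mu_n$ be the empirical measure. Write $\ip{v,w}=\int vw\dd\mu_n$ and $\|v\|_{\ell^q}=\|v\|_{L^q(\mu_n)}$. The graph Dirichlet form and Laplacian are
\begin{align*}
\E_n(v,w)&=\frac1{\sigma\eps^2}\iint\eta_\eps(x-y)(v(x)-v(y))(w(x)-w(y))\dd\mu_n(x)\dd\mu_n(y),\\
\cL_nv(x)&=\frac2{\sigma\eps^2}\int\eta_\eps(x-y)(v(x)-v(y))\dd\mu_n(y),
\end{align*}
so that $\E_n(v,w)=\ip{\cL_nv,w}$. The normalized degree is $\hat\rho_n(x)=\int\eta_\eps(x-y)\dd\mu_n(y)$. Replacing $\mu_n$ by $\mu$ defines $\E_\eps$, $\cL_\eps$ and $\hat\rho_\eps$. The local form is $\E(\phi,\psi)=\int_\Omega\rho^2\nabla\phi\cdot\nabla\psi$.

If the graph is connected and $\ip{f_n,1}=0$, there is a unique $u_n$ with
\begin{equation}\label{eq:graph}
\cL_nu_n=f_n,\qquad\ip{\hat\rho_n,u_n}=0.
\end{equation}
Let $\tau(x)$ be a vertex closest to $x$. The Poisson learning solution $u_{n,\eps}$ is the solution for $f_n=n\sum_{x\in\Gamma}a_x\one_{\{\tau(x)\}}$.\footnote{The minimizer that defines $u_{n,\eps}$ in \cite{BCMHY} is $\frac{n-1}n$ times ours. This factor is immaterial, since $1/n\le\eps^d\cR$. The factor $2$ in $\cL_n$ is the one produced by the Euler--Lagrange equation of that minimization problem.}

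We will use the elementary identity
\begin{equation}\label{eq:IMS}
\E_n(\omega v,\omega v)=\E_n(v,\omega^2v)+\frac1{\sigma\eps^2}\iint\eta_\eps(x-y)v(x)v(y)(\omega(x)-\omega(y))^2\dd\mu_n\dd\mu_n .
\end{equation}

\subsection{Notation}

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $s'=s/(s-1)$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\Omega,\rho,\eta$ and the exponents involved. The same holds for the large constant $\Lambda$, which may grow from line to line. We always assume that $\eps$ is small in terms of these data and that $N\ge1$. Since $\eps^dN^{-1}=n^{-1}$,
\begin{equation}\label{eq:minmax}
\min\{\eps,N^{-1}\}\le n^{-1/(d+1)}\le\cR .
\end{equation}

The signed distance to $\partial\Omega$, positive inside, is denoted by $b$. It is $C^{1,1}$ near $\partial\Omega$. We fix a bounded Lipschitz vector field $\nu$ on $\R^d$ that equals $\nabla b$ near $\partial\Omega$, and put $\Omega^+=\{b>-2\eps\}$.

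We freely use three standard properties of connected Lipschitz domains. For $z\in\Omega$ and small $r$ we have $|\Omega\cap B(z,r)|\asymp r^d$. Any $x,y\in\Omega$ are joined by a path in $\Omega$ of length $\lesssim|x-y|$. Finally, the Poincar\'e inequality
\[
\inf_{t\in\R}\|\psi-t\|_{L^s(\Omega\cap B(z,r))}\lesssim r\|\nabla\psi\|_{L^s(\Omega\cap B(z,\Lambda r))}
\]
holds.

\section{The continuum equation and its nonlocal approximation}\label{sec:cont}

\subsection{Regularity}

We rely on the following known result; see \cite{AQ} for (i) and \cite[Section~2.4]{Gri} for (ii).

\begin{proposition}\label{prop:reg}
Let $1<s<\infty$, and let $F$ be a bounded linear functional on $W^{1,s'}(\Omega)$ with $F(1)=0$.
\begin{enumerate}
\item[(i)] There is a unique $\phi\in W^{1,s}(\Omega)$ with $\E(\phi,\cdot)=F$ and $\int_\Omega\rho^2\phi=0$. It satisfies $\|\phi\|_{W^{1,s}}\lesssim\|F\|_{(W^{1,s'})^*}$.
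\item[(ii)] If $F\in L^s(\Omega)$, then $\|\phi\|_{W^{2,s}}\lesssim\|F\|_s$ and $\partial_\nu\phi=0$ on $\partial\Omega$.
\end{enumerate}
\end{proposition}

In particular, each finite signed measure $f$ on $\overline\Omega$ of total mass zero determines a solution $u$, with $\|u\|_{W^{1,s}}\lesssim|f|(\overline\Omega)$ for all $s<\frac d{d-1}$. This is the meaning of \eqref{eq:pde}.

\subsection{Mollification}

Let $E$ be Stein's extension operator \cite{Stein}, cut off so that its values are supported in a fixed ball. It is bounded from $W^{j,s}(\Omega)$ to $W^{j,s}(\R^d)$ for all $j\ge0$ and $1\le s\le\infty$. Let $\phi_\Omega$ be the mean of $\phi$, and let $\zeta_\eps$ be a standard mollifier supported in $B(0,\eps)$. Put
\[
\tilde\phi=\phi_\Omega+E(\phi-\phi_\Omega),\qquad I\phi=\zeta_\eps*\tilde\phi,
\]
\[
M_1\phi(z)=\eps^{-d}\int_{B(z,8\eps)}|\nabla\tilde\phi|,\qquad M_2\phi(z)=M_1\phi(z)+\eps^{-d}\int_{B(z,8\eps)}|\nabla^2\tilde\phi| .
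\]
Then $I1=1$, and
\begin{equation}\label{eq:I1}
\begin{gathered}
\|M_1\phi\|_{L^s(\R^d)}+\eps^{-1}\|I\phi-\phi\|_s\lesssim\|\nabla\phi\|_s,\\
\|M_2\phi\|_{L^s(\R^d)}+\eps^{-1}\|\nabla I\phi-\nabla\phi\|_s\lesssim\|\phi\|_{W^{2,s}} .
\end{gathered}
\end{equation}
For $|x-z|\le4\eps$, $i\in\{1,2\}$ and $j\ge i$, we have
\begin{equation}\label{eq:I2}
|\nabla^jI\phi(x)|\lesssim\eps^{i-j}M_i\phi(z).
\end{equation}
If $\phi\in W^{2,s}(\Omega)$ and $\partial_\nu\phi=0$, then also
\begin{equation}\label{eq:neu}
|\nabla I\phi(x)\cdot\nu(x)|\lesssim\eps M_2\phi(z)\qquad\text{whenever }|b(x)|\le\eps,\ |x-z|\le4\eps .
\end{equation}
Indeed, $\psi=\nabla\tilde\phi\cdot\nu$ has zero trace on $\partial\Omega$. So $\psi\one_\Omega$ and $\psi\one_{\Omega^c}$ are Sobolev functions, and each vanishes on a fixed fraction of $B(x,3\eps)$. Poincar\'e's inequality gives $|\zeta_\eps*\psi(x)|\lesssim\eps M_2\phi(z)$. Since $\nu$ is Lipschitz, $\nabla I\phi(x)\cdot\nu(x)=\zeta_\eps*\psi(x)+O(\eps M_1\phi(z))$.

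\subsection{Nonlocal to local consistency}

For $|b(z)|\le\eps$, $|\xi|\le\eps$ and $0<|t|\le1$ we have $b(z+t\xi)=b(z)+t\nu(z)\cdot\xi+O(t^2\eps^2)$. Consequently
\begin{equation}\label{eq:slab}
\one_\Omega(z+t\xi)=\one\{b(z)+t\nu(z)\cdot\xi>0\}\quad\text{for all $\xi$ outside a slab of width }O(\eps^2).
\end{equation}
In this subsection we abbreviate $x=z+(1-t)\xi$ and $y=z-t\xi$, and define
\[
\mathbf a_\eps(z)=\frac1{\sigma\eps^2}\int_0^1\!\int\eta_\eps(\xi)\,\xi\otimes\xi\;(\rho\one_\Omega)(x)\,(\rho\one_\Omega)(y)\dd\xi\dd t .
\]

\begin{lemma}\label{lem:a}
There is a function $\alpha:\R\to[0,1]$, depending only on $\eta$ and $d$, with $\alpha=0$ on $(-\infty,0]$, $\alpha=1$ on $[1,\infty)$ and $c_\eta:=\int_0^1(1-\alpha)>0$, such that
\[
\mathbf a_\eps=\rho^2\alpha(b/\eps)\Id+\alpha_\eps\,\nu\otimes\nu+\mathbf r_\eps .
\]
Here $|\alpha_\eps|\lesssim\one_{\{|b|<\eps\}}$, $|\mathbf r_\eps|\lesssim\eps\one_{\{b>-\eps\}}$, and $\int|\mathbf r_\eps|=o(\eps)$ as $\eps\to0$.
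\end{lemma}

\begin{proof}
The matrix $\mathbf a_\eps$ vanishes where $b\le-\eps$. Elsewhere, replacing $\rho(x)\rho(y)$ by $\rho(z)^2$ costs $O(\eps)$, and for $b(z)\ge\eps$ the result is $\rho^2\Id$. For $|b(z)|<\eps$, replacing the indicators as in \eqref{eq:slab} costs another $O(\eps)$. The resulting matrix is invariant under orthogonal maps that fix $\nu(z)$. It therefore has the stated form, with
\[
\alpha(s)=\frac1\sigma\int_0^1\!\int\eta(|\xi|)\,\xi_1^2\,\one\{s+(1-t)\xi_d>0,\ s-t\xi_d>0\}\dd\xi\dd t .
\]
Since $\alpha(0+)=0$, we have $c_\eta>0$.

If $\rho$ is differentiable at $z\in\Omega$, then $\rho(x)\rho(y)=\rho(z)^2+(1-2t)\rho(z)\nabla\rho(z)\cdot\xi+o(\eps)$. The linear term integrates to zero, so $\mathbf r_\eps(z)=o(\eps)$. Rademacher's theorem and dominated convergence finish the proof.
\end{proof}

\begin{proposition}\label{prop:nonlocal}
Let $1<s<\infty$ and $\phi\in W^{2,s}(\Omega)$ with $\partial_\nu\phi=0$.
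\begin{enumerate}
\item[(i)] For $z_0\in\Omega$ and $|z_0-z|\le\eps$ we have $|\cL_\eps I\phi(z_0)|\lesssim M_2\phi(z)$.
\item[(ii)] For $V\in C^\infty(\Omega^+)$ we have $|\E_\eps(I\phi,V)-\E(\phi,V)|\lesssim\eps\|\phi\|_{W^{2,s}}\|\nabla V\|_{L^{s'}(\Omega^+)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Taylor expansion and \eqref{eq:I2},
\[
\cL_\eps I\phi(z_0)=-\frac{2\rho(z_0)}{\sigma\eps^2}\nabla I\phi(z_0)\cdot\int\eta_\eps(\xi)\,\xi\,\one_\Omega(z_0+\xi)\dd\xi+O(M_2\phi(z)).
\]
The integral vanishes if $b(z_0)\ge\eps$. Otherwise it equals $O(\eps)\nu(z_0)+O(\eps^2)$ by \eqref{eq:slab}, and \eqref{eq:neu} applies.

(ii) Write $V(x)-V(y)=\int_0^1\nabla V(z)\cdot\xi\dd t$ and change variables from $(x,y)$ to $(z,\xi)$. Since $I\phi(x)-I\phi(y)=\nabla I\phi(z)\cdot\xi+O(\eps^2M_2\phi(z))$, we get
\[
\E_\eps(I\phi,V)=\int_{\Omega^+}\nabla V\cdot\big(\mathbf a_\eps\nabla I\phi+O(\eps M_2\phi)\big).
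\]
Put $X=\rho^2\nabla\phi$. By Lemma~\ref{lem:a}, \eqref{eq:neu} and \eqref{eq:I1}, this differs from $\int_\Omega\alpha(b/\eps)X\cdot\nabla V$ by an admissible error. It remains to bound $\int_\Omega(1-\alpha(b/\eps))X\cdot\nabla V$.

Let $\beta(z)=\int_0^{b(z)}(1-\alpha(t/\eps))\dd t$. Then $0\le\beta\le\eps$ in $\Omega$, $\beta=0$ on $\partial\Omega$, and $\nabla\beta=(1-\alpha(b/\eps))\nu$. The matrix $S_{ij}=\nu_iX_j-\nu_jX_i$ is skew-symmetric, so integration by parts gives $\sum_{i,j}\int_\Omega\partial_i(\beta S_{ij})\partial_jV=0$. Expanding the derivative,
\[
\int_\Omega(1-\alpha(b/\eps))X\cdot\nabla V=\int_\Omega(1-\alpha(b/\eps))(X\cdot\nu)(\nu\cdot\nabla V)-\sum_{i,j}\int_\Omega\beta\,\partial_iS_{ij}\,\partial_jV .
\]
By \eqref{eq:neu} and \eqref{eq:I1}, $\|X\cdot\nu\|_{L^s(\{0<b<\eps\})}\lesssim\eps\|\phi\|_{W^{2,s}}$. Also $\|\beta\nabla S\|_s\lesssim\eps\|\phi\|_{W^{2,s}}$. H\"older's inequality concludes.
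\end{proof}

\section{Consistency of the graph Laplacian}\label{sec:graph}

\subsection{Cells and discrepancy}

Fix $r_0\in(0,1]$ with $\eta(r_0)\ge\eta(0)/2$, and let $c_0=r_0/(4d)$. Partition $\Omega$ into the Voronoi cells $Q$ of a maximal $c_0\eps$-separated set $\{z_Q\}\subset\Omega$. Then $|Q|\asymp\eps^d$, and $Q$ lies within distance $c_0\eps$ of $z_Q$. Two cells are \emph{adjacent} if their closures meet. In that case $\eta_\eps(x-y)\gtrsim\eps^{-d}$ for all $x,y$ in their union.

We identify a family $(a_Q)$ with the function on $\Omega$ that equals $a_Q$ on $Q$. For $a\ge0$, let $a_Q^*$ be the maximum of $a$ over the cells within distance $\Lambda\eps$ of $Q$. Clearly $\|a^*\|_s\lesssim\|a\|_s$. For $\psi\in L^1(\Omega)$, let $\bar\psi$ be the family of its Lebesgue averages over the cells.

The \emph{discrepancy} of a cell is
\[
\theta_Q=\eps^{-d}\sup_{B,O}|(\mu_n-\mu)(Q\cap B\cap O)|,
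\]
where $B$ ranges over open and closed balls and $O$ over translates of $[0,\infty)^d$. Let $B_Q=B(z_Q,2\eps)$. For a function $\Psi$ on $B_Q$ or $B_Q\times B_Q$, put $|\Psi|_Q=\max_{0\le j\le d}\eps^j\sup|\nabla^j\Psi|$. The next lemma is a variant of the Koksma--Hlawka inequality.

\begin{lemma}\label{lem:KH}
For $x\in Q$ we have $\big|\int\eta_\eps(x-y)\Psi(y)\dd(\mu_n-\mu)(y)\big|\lesssim\theta_Q^*|\Psi|_Q$. Moreover,
\[
\Big|\iint_{Q\times\Omega}\eta_\eps(x-y)\Psi(x,y)\dd(\mu_n^{\otimes2}-\mu^{\otimes2})\Big|\lesssim\eps^d\theta_Q^*(1+\theta_Q)|\Psi|_Q .
\]
\end{lemma}

\begin{proof}
Let $Q'$ be a cell within distance $\eps$ of $Q$. The cube of side $2c_0\eps$ centered at $z_{Q'}$ contains $Q'$ and lies in $B_Q$. Apply the fundamental theorem of calculus in each variable. It represents $\Psi(y)$ on this cube as a mixture of indicators of orthants, with total variation $\lesssim|\Psi|_Q$. Likewise, for any $x\in\R^d$, $\eta_\eps(x-\cdot)$ is a mixture of indicators of balls with total mass $\eta(0)\eps^{-d}$. So the integral over $Q'$ is $O(\theta_{Q'}|\Psi|_Q)$, and summing over $Q'$ gives the first claim.

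For the second, write $\mu_n^{\otimes2}-\mu^{\otimes2}=\mu_n\otimes(\mu_n-\mu)+(\mu_n-\mu)\otimes\mu$. Apply the same bound in the variable that carries $\mu_n-\mu$, and use $\mu_n(Q)\lesssim\eps^d(1+\theta_Q)$.
\end{proof}

We also need to exploit cancellation between different cells. Define
\begin{align*}
(A_0)_Q&=\frac1{|Q|}\iint_{Q\times\Omega}\eta_\eps(x-y)\dd(\mu_n^{\otimes2}-\mu^{\otimes2}),\\
(A_2)_Q&=\frac1{\sigma\eps^2|Q|}\iint_{Q\times\Omega}\eta_\eps(x-y)\,(x-y)\otimes(x-y)\dd(\mu_n^{\otimes2}-\mu^{\otimes2}).
\end{align*}
Let $\|\cdot\|_{-1,k}$ be the norm of the dual of $W^{1,k'}(\Omega)$. The following statement is proved in Appendix~\ref{app:A}.

\begin{proposition}\label{prop:event}
Let $k\ge2$, $m\ge1$ and $\theta_0>0$. There is $C$ such that, if $N\ge C\log n$, then with probability at least $1-Cn^{-m}$
\[
\|\theta\|_\infty\le\theta_0,\qquad\|\theta\|_k^2\lesssim\cR,\qquad\|A_0\|_{-1,k}\lesssim\cR,\qquad\|A_2\|_{-1,k}\lesssim n^{-1/(4d+4)}\cR .
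\]
\end{proposition}

From now on we assume that $\|\theta\|_\infty$ is so small that $\mu_n(Q)\asymp\eps^d$ for every cell. Then the graph is connected, $\hat\rho_n\asymp1$ on $\X_n$, and $|\tau(x)-x|\le\eps$ for all $x\in\overline\Omega$.

\subsection{Interpolation}

For $v:\X_n\to\R$, let $v_Q$ be its $\mu_n$-average over $Q$. Define the nonnegative families $[v]$ and $Dv$ by
\[
[v]_Q^2=\frac1{|Q|}\int_Qv^2\dd\mu_n,\qquad(Dv)_Q^2=\frac1{\eps^2|Q|}\iint_{Q\times\Omega}\eta_\eps(x-y)|v(x)-v(y)|^2\dd\mu_n\dd\mu_n .
\]
Then $\|Dv\|_2^2=\sigma\E_n(v,v)$ and $|\ip{v,w}|\le\int_\Omega[v][w]$. By Jensen's inequality, $\|v\|_{\ell^s}\lesssim\|[v]\|_s$ for $s\le2$, and $\|[v]\|_s\lesssim\|v\|_{\ell^s}$ for $s\ge2$. From \eqref{eq:I1}, \eqref{eq:I2} and Poincar\'e's inequality on balls,
\begin{equation}\label{eq:I3}
\|[I\psi]\|_s\lesssim\|\psi\|_s,\qquad\|DI\psi\|_s+\eps^{-1}\|[I\psi-\bar\psi]\|_s\lesssim\|\nabla\psi\|_s .
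\end{equation}

Let $\{\chi_Q\}$ be a smooth partition of unity on $\Omega^+$, with $\chi_Q$ supported in $B(z_Q,4\eps)$ and $|\nabla^j\chi_Q|\lesssim\eps^{-j}$. The \emph{interpolant} of $v$ is $V=\sum_Qv_Q\chi_Q$.

The lower bound on $\eta_\eps$ gives $[v-v_Q]_Q+|v_Q-v_{Q'}|\lesssim\eps(Dv)_Q$ for adjacent $Q,Q'$. Chaining through adjacent cells, we obtain for $j\ge1$
\begin{equation}\label{eq:V}
[v-v_Q]_Q+|V-v_Q|+\eps^j|\nabla^jV|\lesssim\eps(Dv)^*_Q\qquad\text{on }\Omega^+\cap B(z_Q,3\eps).
\end{equation}
Together with \eqref{eq:I3}, this yields
\begin{equation}\label{eq:V2}
\|\nabla V\|_{L^s(\Omega^+)}+\eps^{-1}\|[IV-v]\|_s\lesssim\|Dv\|_s .
\end{equation}

\subsection{Discrete to local consistency}

\begin{proposition}\label{prop:cons}
Let $1<s<\infty$ and $\phi\in W^{2,s}(\Omega)$ with $\partial_\nu\phi=0$. For every $v:\X_n\to\R$ with interpolant $V$,
\[
|\E_n(I\phi,v)-\E(\phi,V)|\lesssim\eps\|\phi\|_{W^{2,s}}\|Dv\|_{s'}+\int_\Omega\theta^*\,M_1\phi\,(Dv)^* .
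\]
\end{proposition}

\begin{proof}
Split the difference as
\[
\ip{\cL_nI\phi,v-V}+(\E_n-\E_\eps)(I\phi,V)+\big(\E_\eps(I\phi,V)-\E(\phi,V)\big).
\]
Let $z\in Q$. By \eqref{eq:I2} and \eqref{eq:V}, $|I\phi(x)-I\phi(y)|_Q\lesssim\eps M_1\phi(z)$ and $|V(x)-V(y)|_Q\lesssim\eps(Dv)_Q^*$.

Lemma~\ref{lem:KH} and Proposition~\ref{prop:nonlocal}(i) give $\sup_Q|\cL_nI\phi|\lesssim M_2\phi(z)+\eps^{-1}\theta_Q^*M_1\phi(z)$. Since $[v-V]\lesssim\eps(Dv)^*$, this bounds the first term. By Lemma~\ref{lem:KH}, the cell $Q$ contributes $O(|Q|\,\theta_Q^*M_1\phi(z)(Dv)_Q^*)$ to the second term. The third term is controlled by Proposition~\ref{prop:nonlocal}(ii) and \eqref{eq:V2}.
\end{proof}

When both arguments are regular, the sampling error is much smaller.

\begin{proposition}\label{prop:fluct}
Let $k\ge2$, let $\phi,g\in W^{2,1}(\Omega)$, and put $W=M_1\phi\,M_2g+M_2\phi\,M_1g$. Then
\[
|(\E_n-\E_\eps)(I\phi,Ig)|\lesssim\big(\|A_2\|_{-1,k}+\eps\|\theta\|_k\big)\|W\|_{k'} .
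\]
\end{proposition}

\begin{proof}
Let $H=\nabla I\phi\otimes\nabla Ig$. By \eqref{eq:I2}, $|H|+|\nabla H|\lesssim W$. Also by \eqref{eq:I2}, for $z\in Q$ the function
\[
\Psi(x,y)=(I\phi(x)-I\phi(y))(Ig(x)-Ig(y))-(x-y)\cdot H(z)(x-y)
\]
satisfies $|\Psi|_Q\lesssim\eps^3W(z)$. Apply Lemma~\ref{lem:KH}, average over $z\in Q$ and sum over $Q$. This gives
\[
(\E_n-\E_\eps)(I\phi,Ig)=\int_\Omega A_2:H+O\Big(\eps\int_\Omega\theta^*W\Big).\qedhere
\]
\end{proof}

\section{A Calder\'on--Zygmund estimate on the graph}\label{sec:CZ}

Solutions with measure data do not have bounded energy, so we need a stability estimate below the exponent $2$.

\begin{theorem}\label{thm:CZ}
Let $1<s\le2$. There are $\theta_0,\eps_0>0$ such that, if $\|\theta\|_\infty\le\theta_0$ and $\eps\le\eps_0$, then every $v:\X_n\to\R$ satisfies
\[
\|Dv\|_s\lesssim S:=\sup\{\E_n(v,w):\|Dw\|_{s'}\le1\}.
\]
\end{theorem}

\begin{proof}
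We use two intermediate scales $\ell=K\eps$ and $r=L\ell$, where $K,L\ge10$ are chosen at the end. Implicit constants do not depend on $K$, $L$ or $\theta_0$.

Cover $\Omega$ by the balls $B_i$ of radius $r$ centered at the points of a maximal $r$-separated subset of $\Omega$. For a sequence $a=(a_i)$ write $|a|_s=(\sum_ir^d|a_i|^s)^{1/s}$. Define
\[
\kappa_i^2=r^{-d}\int_{\Omega\cap B_i}|Dv|^2,\qquad\hat\kappa_i^2=r^{-d}\int_{\Omega\cap\Lambda B_i}|Dv|^2,\qquad o_i^2=r^{-d-2}\min_{t\in\R}\int_{4B_i}|v-t|^2\dd\mu_n .
\]
Then $|\hat\kappa|_s\lesssim|\kappa|_s$ by covering, and $\|Dv\|_s\lesssim|\kappa|_s$ because $s\le2$. By \eqref{eq:V},
\begin{equation}\label{eq:osc}
o_i^2\lesssim r^{-d-2}\min_{t\in\R}\int_{\Omega\cap5B_i}|V-t|^2+(\eps/r)^2\hat\kappa_i^2 .
\end{equation}
In particular $o_i\lesssim\hat\kappa_i$, by Poincar\'e's inequality.

\textbf{Step 1: A Caccioppoli inequality.} Let $t_i$ attain the minimum in the definition of $o_i$. Let $0\le\omega_i\le1$ equal $1$ on $2B_i$, vanish outside $3B_i$, and have Lipschitz constant $\lesssim1/r$. Put $w_i=\omega_i^2(v-t_i)$. By \eqref{eq:IMS},
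\[
r^d\kappa_i^2\lesssim\E_n\big(\omega_i(v-t_i),\omega_i(v-t_i)\big)\lesssim|\E_n(v,w_i)|+r^do_i^2 .
\]
Set $\lambda_i=|\E_n(v,w_i)|/(r^d\hat\kappa_i)$, omitting the indices with $\hat\kappa_i=0$, for which $w_i=0$. Then $\kappa_i^2\lesssim\lambda_i\hat\kappa_i+o_i^2$. Summation and Young's inequality give $|\kappa|_s\lesssim|\lambda|_s+|o|_s$.

The function $Dw_i$ is supported in $4B_i$, and $\|Dw_i\|_2^2\lesssim r^d(\hat\kappa_i^2+o_i^2)\lesssim r^d\hat\kappa_i^2$. As it is constant on cells, $\|Dw_i\|_\infty\lesssim(KL)^{d/2}\hat\kappa_i$. With suitable signs, the function $w=\sum_i\pm\lambda_i^{s-1}w_i/\hat\kappa_i$ therefore satisfies
\[
\E_n(v,w)=|\lambda|_s^s,\qquad\|Dw\|_{s'}\lesssim(KL)^{d/2}|\lambda|_s^{s-1}.
\]
Hence
\begin{equation}\label{eq:cacc}
|\kappa|_s\lesssim(KL)^{d/2}S+|o|_s .
\end{equation}

\textbf{Step 2: Coarse graining.} Let $\{T\}$ be the Voronoi partition of $\Omega$ given by a maximal $\ell$-separated subset. Write $\psi_T$ for Lebesgue averages and $T\sim T'$ for adjacency, and put
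\[
G=\Big(\sum_{T\sim T'}\ell^{d-s}|V_T-V_{T'}|^s\Big)^{1/s}.
\]
By Poincar\'e's inequality and \eqref{eq:V},
\[
\sum_{T\cap5B_i\ne\emptyset}\int_T|V-V_T|^2\lesssim\ell^2r^d\hat\kappa_i^2 .
\]
Any two cells $T$ in this sum are joined by a chain of at most $C_L$ adjacent cells inside $\Lambda B_i$. Take $t$ in \eqref{eq:osc} to be one of these averages $V_T$, and sum over $i$. We obtain
\begin{equation}\label{eq:coarse}
|o|_s\lesssim L^{-1}|\kappa|_s+C_LG .
\end{equation}

\textbf{Step 3: Continuum regularity.} Choose coefficients with $\sum_{T\sim T'}\ell^d|c_{TT'}|^{s'}=1$ such that the functional
\[
F(\psi)=\sum_{T\sim T'}\ell^{d-1}c_{TT'}(\psi_T-\psi_{T'})
\]
satisfies $F(V)=G$. The inequalities of H\"older and Poincar\'e give $|F(\psi)|\lesssim\min\{\|\nabla\psi\|_s,\ell^{-1}\|\psi\|_s\}$. By Proposition~\ref{prop:reg}, the solution of $\E(\phi,\cdot)=F$ satisfies $\|\phi\|_{W^{1,s'}}\lesssim1$, $\|\phi\|_{W^{2,s'}}\lesssim\ell^{-1}$ and $\partial_\nu\phi=0$. Proposition~\ref{prop:cons} and \eqref{eq:I3} now yield
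\[
G=\E(\phi,V)\lesssim|\E_n(I\phi,v)|+(K^{-1}+\theta_0)\|Dv\|_s\lesssim S+(K^{-1}+\theta_0)|\kappa|_s .
\]
Combining this with \eqref{eq:cacc} and \eqref{eq:coarse},
\[
|\kappa|_s\lesssim C_{K,L}S+\big(L^{-1}+C_L(K^{-1}+\theta_0)\big)|\kappa|_s .
\]
Choose first $L$ large, then $K$ large and $\theta_0$ small, so that the last term is absorbed. Finally choose $\eps_0$ so that $r$ is small.
\end{proof}

\section{Combination: Sharp convergence rates for Poisson learning}\label{sec:comb}

Let $\Gamma\subset\overline\Omega$ be finite with $\sum_{x\in\Gamma}a_x=0$, and let $u$ solve \eqref{eq:pde}.

\begin{theorem}[Main theorem]\label{thm:main}
There are $C_0,\eps_0>0$, depending only on $\Omega,\rho,\eta$, such that the following hold whenever $\eps\le\eps_0$ and $n\eps^d\ge C_0\log n$.
\begin{enumerate}
\item[(i)] For every $0<\gamma<\frac1{d-1}$, with probability at least $1-Cn^{-\gamma}$ the graph is connected and
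\[
\|u_{n,\eps}-u\|_{\ell^1}\le C\Big(\eps+\frac1{n\eps^d}\Big)\sum_{x\in\Gamma}|a_x| .
\]
The constant $C$ depends only on $\Omega,\rho,\eta,\gamma$.
\item[(ii)] Suppose that $\Gamma\subset\Omega$ and that the $a_x$ are not all zero. There are $c,C_1,\eps_1>0$, depending also on the labels, such that for $\eps\le\eps_1$, with probability at least $1-C_1n^{-1/3}$,
\[
\inf_{t\in\R}\|u_{n,\eps}-u-t\|_{\ell^1}\ge c\Big(\eps+\frac1{n\eps^d}\Big).
\]
\end{enumerate}
\end{theorem}

Part (i) is proved in Section~\ref{sec:upper} and part (ii) in Section~\ref{sec:lower}. By \eqref{eq:minmax} we have the following consequence.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}(ii), the choice $\eps=n^{-1/(d+1)}$ gives $\|u_{n,\eps}-u\|_{\ell^1}\asymp n^{-1/(d+1)}$ with probability tending to one. No bandwidth covered by the theorem gives a smaller order.
\end{corollary}

The upper bound is a case of a result that is uniform over all sources. Define
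\[
Pv(x)=\frac1{\hat\rho_n(x)}\int\eta_\eps(x-y)v(y)\dd\mu_n(y).
\]
For a signed measure $\lambda$ of total mass zero, let $W_1(\lambda)=\sup\{\int\psi\dd\lambda:\Lip(\psi)\le1\}$.

\begin{theorem}[General measures]\label{thm:general}
Let $1\le q<\frac d{d-1}$ and $m\ge1$. There are $C,\eps_0>0$ such that, for $\eps\le\eps_0$ and $n\eps^d\ge C\log n$, the following holds on an event of probability at least $1-Cn^{-m}$. Let $f_n$ be any graph function with $\ip{f_n,1}=0$, and let $u_n$ solve \eqref{eq:graph}. Let $f$ be any finite signed measure on $\overline\Omega$ of total mass zero, with continuum solution $u$. Then
\[
\|Pu_n-\bar u\|_{\ell^q}\lesssim\Big(\eps+\frac1{n\eps^d}\Big)\|f_n\|_{\ell^1}+W_1(f_n\mu_n-f).
\]
Moreover, $u_n=Pu_n$ wherever $f_n=0$, and $\|u_n-Pu_n\|_{\ell^1}\lesssim\eps^2\|f_n\|_{\ell^1}$.
\end{theorem}

\begin{remark}
If $n\eps^d\le c\log n$ with $c$ small, the graph is disconnected with probability tending to one \cite{Pen}, and \eqref{eq:graph} is not well posed. The range of bandwidths is therefore optimal up to the value of $C_0$, which we do not determine.
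\end{remark}

\begin{remark}\label{rem:d1}
The proof of the upper bounds uses $d\ge2$ only to ensure that the exponents $q$ and $r$ below are at most $2$, and in \eqref{eq:cQ}. For $d=1$ the right side of \eqref{eq:cQ} becomes $\eps$, so the fluctuations of $A_0$ and $A_2$ are $O(n^{\delta-1/2})$ for any $\delta>0$. Taking $k$ large, one obtains Theorem~\ref{thm:general} for $q\le2$ and Theorem~\ref{thm:main}(i) for $\gamma<1$, with $\cR+n^{\delta-1/2}$ in place of $\cR$. We make no claim of sharpness for $d=1$.
\end{remark}

\subsection{Regularizing the graph equation}

We first pass from a graph source to a continuum solution.

\begin{lemma}\label{lem:res}
Let $1<s<\infty$ and $\ip{h,1}=0$. Let $\phi_h$ solve $\E(\phi_h,\psi)=\ip{h,I\psi}$ for all $\psi$, with $\int_\Omega\rho^2\phi_h=0$. Then $\|\phi_h\|_{W^{2,s}}\lesssim\|[h]\|_s$ and $\partial_\nu\phi_h=0$. For all $v:\X_n\to\R$,
\[
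|\E_n(I\phi_h,v)-\ip{h,v}|\lesssim\eps\|[h]\|_s\|Dv\|_{s'}+\int_\Omega\theta^*M_1\phi_h\,(Dv)^* .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:I3}, $|\ip{h,I\psi}|\lesssim\|[h]\|_s\|\psi\|_{s'}$, so Proposition~\ref{prop:reg}(ii) applies. For the last claim, combine Proposition~\ref{prop:cons} with $\E(\phi_h,V)-\ip{h,v}=\ip{h,IV-v}$ and \eqref{eq:V2}.
\end{proof}

Since $\cL_n=\frac2{\sigma\eps^2}\hat\rho_n(1-P)$, the solution of \eqref{eq:graph} satisfies
\begin{equation}\label{eq:spike}
u_n-Pu_n=\frac{\sigma\eps^2}2\frac{f_n}{\hat\rho_n},\qquad\cL_nPu_n=f_n^\sharp:=\hat\rho_nP(f_n/\hat\rho_n),\qquad\ip{\hat\rho_n,Pu_n}=0 .
\end{equation}
This proves the last sentence of Theorem~\ref{thm:general}. Note that $\ip{f_n^\sharp,v}=\ip{f_n,Pv}$.

By homogeneity we assume $\|f_n\|_{\ell^1}=1$, and we put $g=\phi_{f_n^\sharp}$. We have $[f_n^\sharp](z)\lesssim\eps^{-d}\int_{B(z,2\eps)}|f_n|\dd\mu_n$. Also $|\ip{f_n^\sharp,I\psi}|\le\sup|\tilde\psi|\lesssim\|\psi\|_{W^{1,s'}}$ for $s'>d$. Hence
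\begin{equation}\label{eq:g}
\|g\|_{W^{2,s}}\lesssim\|[f_n^\sharp]\|_s\lesssim\eps^{-d/s'},\qquad\|g\|_{W^{1,s}}\lesssim1\qquad\text{for }1<s<\tfrac d{d-1}.
\end{equation}

\subsection{Discrete to continuum convergence}\label{sec:upper}

It suffices to treat $q>1$. Let $p=q'>d$, and fix $k\ge\max\{p,4d+4\}$ so large that $\frac1q-\frac1k>1-\frac1d$. Let $\theta_0$ be admissible in Theorem~\ref{thm:CZ} for both $s=q$ and $s=k'$. We work on the event of Proposition~\ref{prop:event}.

\begin{lemma}\label{lem:e}
The error $e=Pu_n-Ig$ satisfies $\|e\|_{\ell^q}\lesssim\cR$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The gradient.} By \eqref{eq:spike}, $\E_n(e,v)=\ip{f_n^\sharp,v}-\E_n(Ig,v)$. For $s\in\{q,k'\}$, Lemma~\ref{lem:res}, Theorem~\ref{thm:CZ} and \eqref{eq:g} give
\[
\|De\|_s\lesssim\eps^{1-d/s'}+\|\theta^*M_1g\|_s .
\]
Since $p>d$ and $k>2d$, we deduce
\begin{equation}\label{eq:De}
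\|De\|_q\lesssim1,\qquad\|De\|_{k'}\lesssim\eps^{1/2}+\|\theta\|_k\|M_1g\|_{(k/2)'}\lesssim\cR^{1/2}.
\end{equation}

\textbf{Step 2: Duality.} Let $\ip{h,1}=0$ and $\|h\|_{\ell^p}\le1$, and put $\phi=\phi_h$. Then $\|\phi\|_{W^{2,p}}\lesssim1$, and so $\|M_1\phi\|_\infty\lesssim1$. Since $\E_n(I\phi,Pu_n)=\ip{f_n^\sharp,I\phi}=\E(g,\phi)$, we have
\begin{equation}\label{eq:dual}
\ip{h,e}=\big(\ip{h,e}-\E_n(I\phi,e)\big)+\big(\E(\phi,g)-\E_\eps(I\phi,Ig)\big)+(\E_\eps-\E_n)(I\phi,Ig).
\end{equation}

By Lemma~\ref{lem:res} and \eqref{eq:De}, the first term is
\[
\lesssim\eps\|De\|_q+\|\theta\|_k\|De\|_{k'}\lesssim\cR .
\]

The second term equals $\E(\phi,g-Ig)+\big(\E(\phi,Ig)-\E_\eps(I\phi,Ig)\big)$. Integration by parts bounds the first summand by $C\|\phi\|_{W^{2,p}}\|g-Ig\|_q\lesssim\eps$. Proposition~\ref{prop:nonlocal}(ii) bounds the other by $C\eps\|\nabla g\|_q\lesssim\eps$.

For the third term we use Proposition~\ref{prop:fluct}. Let $\frac1s=\frac1q-\frac1k$, so that $s<\frac d{d-1}$. By \eqref{eq:g},
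\[
\|W\|_{k'}\le\|M_1\phi\|_\infty\|M_2g\|_{k'}+\|M_2\phi\|_p\|M_1g\|_s\lesssim\eps^{-d/k}\le\min\{n^{1/(4d+4)},\eps^{-1/2}\}.
\]
The third term is therefore $\lesssim\cR+\eps^{1/2}\cR^{1/2}\lesssim\cR$.

Taking the supremum over $h$ in \eqref{eq:dual} gives $\|e-\ip{e,1}\|_{\ell^q}\lesssim\cR$.

\textbf{Step 3: The mean.} Because $\hat\rho_n\asymp1$, it remains to show that $|\ip{\hat\rho_n,e}|\lesssim\cR$. By \eqref{eq:spike}, \eqref{eq:I3} and the definition of $A_0$,
\[
-\ip{\hat\rho_n,e}=\ip{\hat\rho_n,\bar g}+O(\eps)=\int_\Omega A_0g+\int_\Omega\rho\hat\rho_\eps g+O(\eps).
\]
The first integral is at most $\|A_0\|_{-1,k}\|g\|_{W^{1,k'}}\lesssim\cR$ in absolute value. For the second, recall that $\int_\Omega\rho^2g=0$ and note that $|\hat\rho_\eps-\rho|\lesssim\eps+\one_{\{b<\eps\}}$ in $\Omega$. The trace inequality $\int_{\{0<b<\eps\}}|g|\lesssim\eps\|g\|_{W^{1,1}}$ then shows that this integral is $O(\eps)$.
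\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\|F\|_p\le1$ with $\int_\Omega F=0$, and let $\psi$ be the solution of $\E(\psi,\cdot)=F$. Since $p>d$, we have $\Lip(\tilde\psi)\lesssim1$, and so $|PI\psi-\psi|\lesssim\eps$ on $\X_n$. Thus
\[
\int_\Omega F(g-u)=\ip{f_n,PI\psi}-\int\psi\dd f\lesssim\eps+W_1(f_n\mu_n-f).
\]
As $\int_\Omega\rho^2(g-u)=0$, the same bound holds for $\|g-u\|_q$. Finally, by \eqref{eq:I3} and Jensen's inequality,
\[
\|Pu_n-\bar u\|_{\ell^q}\le\|e\|_{\ell^q}+\|Ig-\bar g\|_{\ell^q}+\|\bar g-\bar u\|_{\ell^q}\lesssim\|e\|_{\ell^q}+\eps+\|g-u\|_q ,
\]
and Lemma~\ref{lem:e} concludes.
\end{proof}

To replace $\bar u$ by the point values of $u$, we use a Monte Carlo bound as in \cite{BCMHY}. This is the only step of the upper bound that limits the exponent $\gamma$.

\begin{lemma}\label{lem:MC}
Fix $f$ and $1\le q<r<\frac d{d-1}$. With probability at least $1-Cn^{1-r/q}$, we have $\|u-\bar u\|_{\ell^q}\lesssim\eps|f|(\overline\Omega)$.
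\end{lemma}

\begin{proof}
Let $w=u-\bar u$. By Poincar\'e's inequality, $\|w\|_r\lesssim\eps\|\nabla u\|_r\lesssim\eps|f|(\overline\Omega)$. Put $Z_i=|w(x_i)|^q$, so that $\bE Z_i\lesssim\|w\|_r^q$. Since $1<r/q\le2$, the von Bahr--Esseen inequality \cite{vBE} gives
\[
\bE\Big|\sum_i(Z_i-\bE Z_i)\Big|^{r/q}\le2n\,\bE|Z_1-\bE Z_1|^{r/q}\lesssim n\|w\|_r^r .
\]
Apply Markov's inequality at the level $n\|w\|_r^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $f=\sum_xa_x\delta_x$ and $f_n\mu_n=\sum_xa_x\delta_{\tau(x)}$. Then $\|f_n\|_{\ell^1}\le\sum|a_x|$ and $W_1(f_n\mu_n-f)\le\eps\sum|a_x|$. Apply Theorem~\ref{thm:general} with $q=m=1$, and Lemma~\ref{lem:MC} with $q=1$ and $r=1+\gamma$.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

In this subsection constants may depend on the labels. We discard the labels with $a_x=0$.

The function $u$ belongs to $C^1(\overline\Omega\setminus\Gamma)$ and satisfies $\partial_\nu u=0$; see \cite[Section~2.2]{BCMHY}. Near $x\in\Gamma$ it is $a_x$ times a Dirichlet Green's function plus a bounded function. That Green's function is comparable near its pole to the fundamental solution of the Laplacian \cite{LSW}. Hence $u(z)\to\operatorname{sign}(a_x)\infty$ as $z\to x$.

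Fix a ball $B$ with $\overline{2B}\subset\Omega\setminus\Gamma$ and $\nabla u\ne0$ on $\overline{2B}$. Choose $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ near $u(\partial\Omega\cup\overline{2B})$. With $j=d+2$, let
\[
\Psi'=\chi^j,\qquad\Phi'=\chi^{2j},\qquad\psi=\Psi(u),\qquad\omega=\chi(u)^j .
\]
There is $r_1>0$ such that, on each ball $B(x,3r_1)$ with $x\in\Gamma$, the function $\chi(u)$ vanishes and $\psi$ and $\Phi(u)$ are constant. We take $\eps$ much smaller than $r_1$.

The first lemma produces the term $\eps$.

\begin{lemma}\label{lem:bdry}
There is $c>0$ such that, for small $\eps$ and every $\delta>0$,
\[
\E(\psi,\psi)-\E_n(\psi,\psi)\ge c\eps-\delta\cR
\]
with probability at least $1-C\delta^{-2}n^{-1/3}$.
\end{lemma}

\begin{proof}
Extend $\psi$ to a function in $C_c^1(\R^d)$. By Jensen's inequality along segments and the change of variables in the proof of Proposition~\ref{prop:nonlocal}, $\E_\eps(\psi,\psi)\le\int\nabla\psi\cdot\mathbf a_\eps\nabla\psi$. On $\{|b|<\eps\}$ we have $\nabla\psi\cdot\nu=o(1)$ uniformly. Lemma~\ref{lem:a} and the coarea formula therefore give
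\[
\E_\eps(\psi,\psi)\le\E(\psi,\psi)-c_\eta\,\eps\int_{\partial\Omega}\rho^2|\nabla u|^2+o(\eps).
\]

The boundary integral is positive. Otherwise $u$ is locally constant on $\partial\Omega$, and extending it by a constant across a piece of the boundary gives a solution of $\Div(\rho^2\nabla u)=0$ there. Solutions of $|\Delta u|\le C|\nabla u|$ that are constant on an open set are constant on any connected domain \cite[Section~17.2]{Hor}. So $u$ would be constant on $\Omega\setminus\Gamma$, contradicting its blow-up.

Finally, $\E_n(\psi,\psi)$ is $\frac{n-1}n$ times a $U$-statistic with mean $\E_\eps(\psi,\psi)$ and kernel $O(\eta_\eps(x-y))$. Its variance is thus $O(n^{-1}+n^{-2}\eps^{-d})=O(n^{-1})$. By \eqref{eq:minmax}, $n\cR^2\ge n^{1/3}$, and Chebyshev's inequality concludes.
\end{proof}

The second lemma produces the term $1/N$. It is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:noise}
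If $\eps\le1/N$ is small, then $\eps^2\int_B|\cL_nu|^2\dd\mu_n\gtrsim1/N$ with probability at least $1-Cn^{-1}$.
\end{lemma}

The third lemma is deterministic and links both quantities to the error.

\begin{lemma}\label{lem:energy}
Let $t\in\R$ and $w=u_{n,\eps}-u-t$. If $\|w\|_{\ell^1}\le1$, then
\[
\tfrac12\E_n(\omega w,\omega w)+\E(\psi,\psi)-\E_n(\psi,\psi)\le C(\|w\|_{\ell^1}+\eps^2).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Testing with $\Phi(u)$.} Since $\Phi(u)$ takes the same value at $x$ and $\tau(x)$, the graph and continuum equations give
\[
\E_n(\Phi(u),u_{n,\eps})=\sum_xa_x\Phi(u)(x)=\E(\Phi(u),u)=\E(\psi,\psi).
\]
For real $s_1,s_2$ we have
\[
(\Phi(s_1)-\Phi(s_2))(s_1-s_2)-(\Psi(s_1)-\Psi(s_2))^2=\frac12\iint_{[s_1,s_2]^2}(\Psi'(s)-\Psi'(\tilde s))^2\dd s\dd\tilde s=O(|s_1-s_2|^4).
\]
As $u$ is Lipschitz away from $\Gamma$, it follows that $\E_n(\Phi(u),u)=\E_n(\psi,\psi)+O(\eps^2)$.

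Taylor expansion of $\Phi$ gives $\cL_n\Phi(u)=\omega^2\cL_nu+O(1)$ on $\X_n$. Moreover $\omega^2\cL_nu=-\omega^2\cL_nw$, because $\omega$ vanishes at the labeled vertices. Hence $\E_n(\Phi(u),w)=-\E_n(w,\omega^2w)+O(\|w\|_{\ell^1})$. Altogether,
\begin{equation}\label{eq:id}
\E_n(w,\omega^2w)+\E(\psi,\psi)-\E_n(\psi,\psi)=O(\|w\|_{\ell^1}+\eps^2).
\end{equation}

\textbf{Step 2: The cutoff error.} Let $U$ be the union of the cells that meet $\{\dist(\cdot,\Gamma)\ge2r_1\}$. At the vertices in $U$ we have $u_{n,\eps}=Pu_{n,\eps}$, so $w=Pw+O(\eps)$ there. Consequently
\[
\|[w]\|_{L^1(U)}\lesssim\beta:=\|w\|_{\ell^1}+\eps .
\]

Let $J$ be the last term in \eqref{eq:IMS} for $v=w$. For $|x-y|\le\eps$ we have $|\omega(x)-\omega(y)|\lesssim\eps(\chi(u(x))+\eps)^{j-1}\one_U(x)$. Use $2|w(x)w(y)|\le w(x)^2+w(y)^2$ and then H\"older's inequality, first in each cell and then on $U$. With $\varsigma=\frac{2j-2}{j-2}=2+\frac2d$, this gives
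\[
|J|\lesssim\int_U[\omega w]^{2-2/j}[w]^{2/j}+\eps^{2j-2}\int_U[w]^2\lesssim\|[\omega w]\|_\varsigma^{2-2/j}\beta^{2/j}+\eps^{2j-2-d}\beta^2 .
\]

For any graph function $v$, \eqref{eq:V} and Sobolev's inequality give
\[
\|[v]\|_\varsigma\lesssim\|V\|_\varsigma+\eps\|Dv\|_\varsigma\lesssim\|Dv\|_2+\|v\|_{\ell^1}.
\]
Here we used that $Dv$ is constant on cells, so that $\|Dv\|_\varsigma\lesssim\eps^{d/\varsigma-d/2}\|Dv\|_2\le\eps^{-1}\|Dv\|_2$. Taking $v=\omega w$ and applying Young's inequality, we find $|J|\le\frac12\E_n(\omega w,\omega w)+C\beta^2$. The claim follows from \eqref{eq:IMS} and \eqref{eq:id}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
On $2B$ we have $\omega=1$, and on $B$ we have $\cL_nw=-\cL_nu$. The Cauchy--Schwarz inequality thus gives
\[
\eps^2\int_B|\cL_nu|^2\dd\mu_n\lesssim\E_n(\omega w,\omega w).
\]
Choose $\delta$ in Lemma~\ref{lem:bdry} small. If $\eps>1/N$, that lemma alone shows that the left side in Lemma~\ref{lem:energy} is at least $c\cR$. If $\eps\le1/N$, the same follows after adding Lemma~\ref{lem:noise}. These events do not depend on $t$. Since $\eps^2\le\eps\cR$, we conclude for small $\eps$ that $\|w\|_{\ell^1}\gtrsim\cR$ for every $t$.
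\end{proof}

\appendix

\section{Proofs from Section~\ref{sec:graph}}\label{app:A}

In both appendices we replace $\X_n$ by a Poisson process of intensity $n\mu$, and still give each point the mass $1/n$ in $\mu_n$. This process has exactly $n$ points with probability at least $1/(e\sqrt n)$, and is then an i.i.d.\ sample. Returning to the i.i.d.\ model therefore multiplies failure probabilities by at most $e\sqrt n$.

Suppose that each $Z_Q$ depends only on the points within distance $\Lambda\eps$ of $Q$. Then the $Z_Q$ split into a bounded number of independent families. For $j\ge2$ and deterministic $c_Q$, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{eq:MZ}
\Big\|\sum_Qc_Q(Z_Q-\bE Z_Q)\Big\|_{L^j(\bP)}\le C_j\Big(\sum_Qc_Q^2\Big)^{1/2}\max_Q\|Z_Q\|_{L^j(\bP)} .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:event}]
\textbf{Step 1: One cell.} The number $n_Q$ of points in $Q$ is Poisson with mean $\asymp N$. Given $n_Q$, these points are i.i.d. Let $Y$ be $\sqrt{n_Q}$ times the largest deviation of their empirical distribution from its mean over the sets $B\cap O$. Then
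\[
N\theta_Q\le\sqrt{n_Q}\,Y+|n_Q-\bE n_Q| .
\]
The sets $B\cap O$ form a class of VC dimension at most $C(d)$. The standard bound for such classes and the bounded differences inequality \cite[Chapters~6 and~13]{BLM} give $\bP(Y>C+t\mid n_Q)\le e^{-2t^2}$. With the usual Poisson tail bounds we obtain, for all $j\ge1$,
\[
\|\theta_Q\|_{L^j(\bP)}\le C_jN^{-1/2},\qquad\bP(\theta_Q>\theta_0)\le Ce^{-cN},
\]
where the constants in the second bound depend on $\theta_0$. There are $O(n)$ cells, so a union bound proves the first claim.

\textbf{Step 2: The averaged discrepancy.} Apply \eqref{eq:MZ} with $Z_Q=N^{k/2}\theta_Q^k$ and $c_Q=|Q|$. By Markov's inequality, with probability at least $1-C_jn^{-j/4}$,
\[
N^{k/2}\|\theta\|_k^k\lesssim1+n^{1/4}\eps^{d/2}.
\]
Since $k\ge2$, this implies
\[
\|\theta\|_k^2\lesssim N^{-1}+N^{-1/2}n^{-1/4}\lesssim N^{-1}+n^{-1/2}\lesssim\cR ,
\]
where the last step uses \eqref{eq:minmax}. Take $j$ large.

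\textbf{Step 3: The negative norms.} By the Mecke formula, only the diagonal $x=y$ contributes to the expectations. Thus $\bE A_2=0$ and $|\bE A_0|\lesssim1/N$. Let $A$ be $A_0-\bE A_0$ or an entry of $A_2$. By Lemma~\ref{lem:KH} and Step~1, $\|A_Q\|_{L^j(\bP)}\le C_jN^{-1/2}$.

For $H\in W^{1,k'}(\Omega)$, the extension $EH$ is supported in a fixed ball $B_0$, and
\[
EH(z)=c_d\int_{B_0}\frac{z-y}{|z-y|^d}\cdot\nabla EH(y)\dd y .
\]
Therefore
\[
\|A\|_{-1,k}\lesssim\Big\|\sum_Qc_Q(\cdot)A_Q\Big\|_{L^k(B_0)},\qquad c_Q(y)=\int_Q\frac{z-y}{|z-y|^d}\dd z .
\]
We have $|c_Q(y)|\lesssim\eps^d(\eps+|z_Q-y|)^{1-d}$. As $d\ge2$, it follows that
\begin{equation}\label{eq:cQ}
\sum_Q|c_Q(y)|^2\lesssim\eps^2\log(1/\eps).
\end{equation}
For $j\ge k$, Jensen's inequality and \eqref{eq:MZ} now give
\[
\bE\|A\|_{-1,k}^j\le C_j\big(\eps N^{-1/2}\sqrt{\log n}\,\big)^j .
\]
By \eqref{eq:minmax},
\[
\eps N^{-1/2}\le\cR\min\{\eps,N^{-1}\}^{1/2}\le n^{-1/(2d+2)}\cR .
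\]
Markov's inequality with $j$ large shows that $\|A\|_{-1,k}\le n^{-1/(4d+4)}\cR$ with probability at least $1-Cn^{-m-1}$.
\end{proof}

\section{Proofs from Section~\ref{sec:comb}}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
For fixed $x\in B$, let
\[
Y(x)=\eps^{-1}\int\eta_\eps(x-y)(u(x)-u(y))\dd\mu_n(y)=\tfrac\sigma2\,\eps\,\cL_nu(x).
\]
Its $i$th cumulant is
\[
n^{1-i}\eps^{-i}\int\eta_\eps(x-y)^i(u(x)-u(y))^i\dd\mu(y).
\]
Since $\nabla u$ is continuous and nonzero on $\overline{2B}$, the variance is $\asymp N^{-1}$ for small $\eps$, and the fourth cumulant is $O(N^{-3})$. For an independent copy $Y'$ we thus have $\bE(Y-Y')^2\asymp N^{-1}$ and $\bE(Y-Y')^4\lesssim N^{-2}$. The Paley--Zygmund inequality gives $\bP(|Y-Y'|\ge cN^{-1/2})\ge c$. Hence $\bE\min\{NY(x)^2,1\}\gtrsim1$, uniformly in $x\in B$.

Now put
\[
Z_Q=\frac1{|Q|}\int_{Q\cap B}\min\{NY^2,1\}\dd\mu_n .
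\]
Adding a point at $x$ does not change $Y(x)$, so the Mecke formula gives $\bE\sum_Q|Q|Z_Q\gtrsim1$. Each moment of $Z_Q\le\mu_n(Q)/|Q|$ is bounded uniformly in $Q$, $n$ and $\eps$.

By \eqref{eq:MZ}, the fluctuation of $\sum_Q|Q|Z_Q$ in $L^6(\bP)$ is $O(\eps^{d/2})$. The hypothesis $\eps\le1/N$ and \eqref{eq:minmax} give $\eps^{d/2}\le n^{-1/3}$. So $\sum_Q|Q|Z_Q\gtrsim1$ outside an event of probability $O(n^{-2})$, which is $O(n^{-1})$ in the i.i.d.\ model. Since $N\int_BY^2\dd\mu_n\ge\sum_Q|Q|Z_Q$, the lemma follows.
\end{proof}

\end{document}
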